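\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assu}{Assumption}
\newtheorem{rem}{Remark}

\title{Enhanced sampling with an unknown collective variable: polynomial complexity and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enhanced sampling methods based on free energies, such as adaptive biasing or umbrella sampling, take a collective variable as an input, and so does their convergence theory. In applications, finding this variable is the hard part. We study what can be computed when a good low-dimensional collective variable exists but is not known. We first show that the Gibbs measure can be sampled, and its partition function estimated, in polynomial time from any source of configurations which visits the relevant metastable states, even with unknown and wrong frequencies. We then show that these states can be discovered from scratch in polynomial time when the hidden variable is linear and slow, meaning that the curvature of the potential along it stays below the curvature across it. This threshold is sharp: beyond it, every algorithm needs a number of force evaluations which is exponential in the minimum of the dimension and the inverse temperature. The analysis rests on a particle filter which generates its own observations, and on a boundary value problem for the Langevin dynamics.
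\end{abstract}

\section{Introduction}

\subsection{Sampling a metastable Gibbs measure}

Let $U:\R^d\to\R$ be a potential energy and $\beta>0$ an inverse temperature. Two basic tasks of molecular simulation are to sample the Gibbs measure and to compute its normalization,
\[
\rho^*=\frac{e^{-\beta U}}{\mathcal Z},\qquad \mathcal Z=\int_{\R^d}e^{-\beta U}.
\]
The overdamped Langevin diffusion $\dd X_t=-\na U(X_t)\dd t+\sqrt{2/\beta}\,\dd B_t$ is ergodic for $\rho^*$. When $U$ has several wells, however, its relaxation time grows exponentially with $\beta$. Raising the temperature is not a general remedy, because the weights of the wells may depend very strongly on it \cite{WSH}.

\subsection{Free-energy methods and the choice of the collective variable}

A collective variable is a map $\xi:\R^d\to\R^m$ with $m$ small. It is good if the measures $\rho^*(\cdot\,|\,\xi=z)$ are easy to sample. The metastability is then carried by the marginal law of $\xi$, which can be learnt and flattened.

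This mechanism is now well understood. Exponential convergence of the Adaptive Biasing Force method was proven in \cite{LRS}. Leli\`evre, Lin and Monmarch\'e \cite{LLM} wrote an Adaptive Biasing Potential scheme as a Wasserstein gradient flow and obtained convergence rates for it, including for the kinetic dynamics. Explicit rates for the non-regularized overdamped flows are given in \cite{BCCHL}, and polynomial complexity bounds for umbrella sampling in \cite{LSW}.

In all these results, $\xi$ is handed to the algorithm. In practice it has to be guessed or learnt, and this is widely regarded as the main obstacle to enhanced sampling \cite{Henin}. The difficulty is circular: learning $\xi$ requires samples of the transitions, and producing these samples requires $\xi$. Many schemes alternate between the two steps \cite{Belkacemi,Bonati,Chiavazzo}, but we are not aware of a complexity guarantee for any of them. This leads to the question studied here: \emph{is the mere existence of a good collective variable enough to sample $\rho^*$ efficiently?}

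\subsection{Complexity bounds for multimodal targets}

Polynomial bounds which do not use a given collective variable are of three kinds. Some rely on an explicit structure, such as a mixture of translates of one log-concave law \cite{GLR} or an Ising model with a known interaction matrix of approximately low rank \cite{KLR}. Without such a structure there are exponential lower bounds, already for a mixture of two Gaussian laws \cite{GLR}.

Secondly, Koehler, Lee and Vuong \cite{KLV} showed that a Langevin diffusion with few small eigenvalues mixes quickly when it is started from a sample of $\rho^*$. The weights of the states are then part of the input.

Finally, Lee and Santana-Gijzen \cite{LS} recover the weights of a mixture from a given centre for each component. They assume that each component keeps a significant mass when the target is tilted towards its own centre. This is the closest earlier work to our first result.

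\subsection{Contributions of this work}

We separate two problems: discovering the metastable states, and finding their weights.

\begin{itemize}
\item \emph{The weights can be computed without knowing the collective variable} (Theorem~\ref{thm:weights}). It suffices to draw from some law $\sigma$ with $\rho^*\lesssim K\sigma$, and the cost is polynomial in $K$. The density of $\sigma$ is not needed, nor are labels, centres or transition paths. The structural assumption covers hidden linear variables with strongly convex fibres, a class of hidden non-linear variables, and arbitrary mixtures of strongly log-concave laws.
\item \emph{The states can be discovered when the hidden variable is slow} (Theorem~\ref{thm:blind}). Suppose that the curvature of $U$ is at most $\ell$ along an unknown subspace of dimension $m$, and at least $\kappa>\ell$ across it. Then, for fixed $m$, both tasks are solved from scratch at a cost which is polynomial in $d$, $\beta$ and $1/(\kappa-\ell)$. No large separation of scales and no weak coupling are required.
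\item \emph{The condition $\ell<\kappa$ is sharp} (Theorem~\ref{thm:lower}). For any $\ell>\kappa$, even with $m=1$, every algorithm needs $e^{c\min(d,\beta)}$ queries.
\end{itemize}

To the best of our knowledge, Theorem~\ref{thm:blind} is the first polynomial guarantee for enhanced sampling in which neither the collective variable nor the states are given.

Several ingredients are borrowed. Conditioning on noisy observations is Eldan's stochastic localization \cite{Eldan}, in the form of \cite{EAM}. Our filter is the resample-move algorithm of \cite{GB}, and its likelihood estimate enters an exact importance weight in the spirit of \cite{ADH}. Reading a normalizing constant from a concentrated measure goes back to \cite{Chib} and to confinement methods \cite{Tyka}. The low-rank behaviour of the Langevin kernel is the mechanism of \cite{KLV}, and we derive it from the time-averaged Fisher information, as used in \cite{BCESZ}. The exploration step relies on the cone condition of inertial manifold theory \cite{MPS}. We write it as a matrix inequality, as in \cite{FS}, and learn it by the relaxation (or perceptron) method \cite{MS}. The lower bound is a variant of the hidden-mode construction of \cite{GLR}.

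\subsection{Outline}

Section~\ref{sec:results} describes the setting and states the results. Section~\ref{sec:weights} is devoted to the computation of the weights, and Section~\ref{sec:explore} to the discovery of the states. Standard estimates on the Langevin diffusion are collected in Appendix~\ref{app}.

\subsection{Notations}

A measure and its density are denoted by the same letter. For a signed measure $\mu$, we write $\mu_+$ for its positive part and $\|\mu\|$ for the total mass of $|\mu|$. Thus $\TV(\mu,\nu)=\frac12\|\mu-\nu\|$ for probability measures. The measure with density $w$ with respect to $\mu$ is $w\mu$, and $\mu P$ is the image of $\mu$ by a Markov kernel $P$. The operator and Frobenius norms of a matrix are $\|\cdot\|_\op$ and $\|\cdot\|_F$. The letter $C$ stands for universal constants, which may change from line to line.

\section{Mathematical framework and results}\label{sec:results}

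\subsection{Oracle model and hidden collective variables}

Throughout, $U\in C^2(\R^d)$ is such that $\mathcal Z<\infty$ and
\begin{equation}\label{eq:standing}
\sup_{x}\|\na^2U(x)\|_\op\le L,\qquad \int_{\R^d}|x|^4\rho^*\le R^4 .
\end{equation}
An algorithm knows $d,\beta,L,R$ and the numerical constants in the assumptions. It accesses $U$ only through queries, and a query at $x$ returns $U(x)$, $\na U(x)$ and $\na^2U(x)$. Our algorithms use the Hessian at the origin only. The \emph{cost} counts the queries and the operations on real numbers: arithmetic, elementary functions, random draws and diagonalizations of symmetric matrices.

For $\varepsilon\in(0,1)$, an algorithm \emph{has accuracy $\varepsilon$} if it returns a point $X$ and a number $\hat{\mathcal Z}$ with
\[
\TV\big(\mathrm{Law}(X),\rho^*\big)\le\varepsilon,\qquad \PP\big(|\hat{\mathcal Z}/\mathcal Z-1|>\varepsilon\big)\le\varepsilon .
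\]

\begin{defi}\label{def:class}
Let $1\le m<d$, $0<\kappa\le L$ and $0\le\ell\le L$. We write $U\in\mathcal U_m(\kappa,\ell)$ if there is a subspace $E_*\subset\R^d$ of dimension $m$ such that, for all $x\in\R^d$,
\[
v\cdot\na^2U(x)v\ge\kappa|v|^2\quad\text{for }v\in E_*^\perp,\qquad v\cdot\na^2U(x)v\le\ell|v|^2\quad\text{for }v\in E_* .
\]
\end{defi}

The orthogonal projection $\Pi_*$ on $E_*$ is then a good collective variable, since the conditional measures satisfy a log-Sobolev inequality with constant $\beta\kappa$. The subspace $E_*$ is \emph{not} given to the algorithm. Apart from \eqref{eq:standing}, nothing restricts the number of wells, the barriers between them or the mixed derivatives of $U$. The second inequality is void when $\ell=L$. When $\ell<\kappa$, we say that the hidden variable is \emph{slow}.

\subsection{Computing the weights of the states}

For $s>0$ and $c\in\R^d$, let $\rho_{s,c}$ be the probability density proportional to $\rho^*(x)e^{-s|x-c|^2/2}$. Our first assumption says that these restrained measures have few metastable states.

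\begin{assu}[parameters $k\ge1$, $m\ge0$, $\Theta>0$]\label{as:few}
For all $s>0$, $c\in\R^d$ and $r\ge1$, there is a linear space $\mathcal V\subset L^2(\rho_{s,c})$ of dimension at most $kr^m$ such that, for all $f\in H^1(\rho_{s,c})$,
\[
\inf_{g\in\mathcal V}\int_{\{\beta L|x|^2\le r^2\}}(f-g)^2\rho_{s,c}\le\frac{\Theta}{\beta L}\int_{\R^d}|\na f|^2\rho_{s,c}.
\]
\end{assu}

The case $k=1$, $m=0$, with $\mathcal V$ the constants, corresponds to the Poincar\'e inequality. In general $\mathcal V$ plays the role of the functions of the collective variable. It is unknown, and it may depend on $(s,c)$.

\begin{prop}\label{prop:examples}
Assumption~\ref{as:few} holds in the following cases.
\begin{enumerate}
\item[(i)] $U\in\mathcal U_m(\kappa,\ell)$, for any $\ell$. The parameters are $\big((16mL/\kappa)^{m/2},\,m,\,4L/\kappa\big)$.
\item[(ii)] $\sup(\rho^*/\nu)\le b\inf(\rho^*/\nu)$, where $\nu$ is a mixture of $k$ laws which are $\beta\kappa$-strongly log-concave. The parameters are $(k,0,bL/\kappa)$.
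\item[(iii)] $U=V+F\circ\xi$, where $V$ is $\kappa$-strongly convex, $F$ is $M$-Lipschitz, and $\xi\in C^2(\R^d;[-1,1]^m)$ satisfies $\|\na^2(e\cdot\xi)\|_\op\le\kappa/(4M)$ for all unit vectors $e\in\R^m$. The parameters are $(k,0,2e^3kL/\kappa)$, with $k=\lceil\beta M\sqrt m\rceil^m$.
\end{enumerate}
\end{prop}

The second assumption says that the states have been found.

\begin{assu}[parameter $K\ge1$]\label{as:seeds}
The algorithm can draw, at unit cost, independent points from a probability measure $\sigma$ such that
\[
\rho^*(A)\le K\sigma(A)+\varepsilon^2/100\qquad\text{for all Borel sets }A\subset\R^d .
\]
\end{assu}

For instance, if $\rho^*=\sum_{i=1}^kp_i\rho_i$, then $\sigma=\frac1k\sum_i\rho_i$ satisfies this with $K=k$, whatever the weights $p_i$. This models short simulations started in each state. The law $\sigma$ could also come from a biased simulation which has not converged, or from a generative model without a likelihood. It may put most of its mass on irrelevant configurations.

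\begin{theorem}\label{thm:weights}
Under Assumptions~\ref{as:few} and~\ref{as:seeds}, the algorithm of Section~\ref{sec:algo} has accuracy $\varepsilon$ and cost at most
\[
K^3k^2\Lambda^{C(m+1)},\qquad\text{where }\ \Lambda=2+d+R\sqrt{\beta L}+\Theta+\frac1\varepsilon .
\]
\end{theorem}

\begin{cor}\label{cor:hidden}
If $U\in\mathcal U_m(\kappa,\ell)$, for any $\ell$, and Assumption~\ref{as:seeds} holds, then accuracy $\varepsilon$ is reached at a cost $K^3\big(2+d+R\sqrt{\beta L}+L/\kappa+1/\varepsilon\big)^{Cm}$, without any knowledge of $E_*$.
\end{cor}

The corollary follows from Theorem~\ref{thm:weights} and Proposition~\ref{prop:examples}(i). These two results are proven in Section~\ref{sec:weights}.

\subsection{Discovering the states}

We now remove Assumption~\ref{as:seeds}, so that the algorithm has nothing but the oracle.

\begin{theorem}\label{thm:blind}
Let $\ell<\kappa$. There is an algorithm which has accuracy $\varepsilon$ for every $U\in\mathcal U_m(\kappa,\ell)$ satisfying \eqref{eq:standing}, and whose cost is at most
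\[
\Big(2+d+R\sqrt{\beta L}+\frac{L}{\kappa-\ell}+\frac1\varepsilon\Big)^{Cm}.
\]
\end{theorem}

The bounds available when the collective variable is known have the same form: they are polynomial in the regularity parameters and exponential in $m$ \cite{LSW}. In this sense, not knowing a slow variable has only a polynomial price. The situation is opposite on the other side of the threshold.

\begin{theorem}\label{thm:lower}
Let $0<\kappa<\ell\le L$. There is $c=c(\kappa,\ell)>0$ such that the following holds for all $d,\beta\ge1/c$, with $R=(1+\sqrt{d/\beta})/c$. For any randomized algorithm which makes at most $e^{c\min(d,\beta)}$ queries, there is $U\in\mathcal U_1(\kappa,\ell)$ satisfying \eqref{eq:standing} for which the output $X$ is such that
\[
\TV\big(\mathrm{Law}(X),\rho^*\big)\ge\frac12 .
\]
This remains true if a query returns all the derivatives of $U$ at the point.
\end{theorem}

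Both theorems are proven in Section~\ref{sec:explore}. Thus, when $\ell>\kappa$ and $\beta\le d$, no algorithm escapes an exponential dependence on $\beta$, although a good one-dimensional linear variable exists. This applies in particular to every scheme which learns its collective variable on the fly. By Corollary~\ref{cor:hidden}, the obstruction lies entirely in the discovery of the states.

\begin{rem}
In Theorem~\ref{thm:blind}, one cannot simply take the soft eigenspace of one Hessian as a collective variable. For $d=2$ and small $\kappa$, the matrices $\left(\begin{smallmatrix}0&1\\1&\kappa\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\-1&\kappa\end{smallmatrix}\right)$ both satisfy the constraints of Definition~\ref{def:class} with $\ell=0$. Yet the second one has negative curvature along the stiff eigenvector of the first.
\end{rem}

\subsection{Discussion about the scope of the results}

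Theorem~\ref{thm:weights} allows for non-linear hidden variables, but Theorem~\ref{thm:blind} concerns linear ones. Its assumption of strongly convex fibres is more restrictive than the conditional log-Sobolev inequality used in \cite{LRS,BCCHL,LSW}. We do not know whether a similar threshold exists in that generality, and we do not treat the critical case $\ell=\kappa$. The constant $C$ has not been optimized. The algorithms are designed for the proofs, and no claim is made on the efficiency of the adaptive biasing dynamics of \cite{LLM} when it is combined with a learnt variable.

\section{Proofs of the results on the weights}\label{sec:weights}

\subsection{Reduced units}

Replacing $U$ by $x\mapsto\beta U(x/\sqrt{\beta L})$, we assume that $\beta=L=1$. This divides $\kappa$ and $\ell$ by $L$, multiplies $R$ by $\sqrt{\beta L}$, and multiplies $\mathcal Z$ by a known factor. Adding a constant to $U$ will not affect the algorithms, except that $\mathcal Z$ and $\hat{\mathcal Z}$ are multiplied by the same number. We may thus assume in the analysis that $\mathcal Z=1$. We call a quantity \emph{moderate} if it is bounded by $\Lambda^C$, and we set $\eta=\varepsilon^2/100$.

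In these units,
\begin{equation}\label{eq:Ubounds}
0\le U(x)\le C\Lambda^2+|x|^2,\qquad |\na U|^2\le2U .
\end{equation}
Indeed, integrating $e^{-U(x+v)}\ge e^{-U(x)-\na U(x)\cdot v-|v|^2/2}$ in $v$ gives $1\ge e^{-U(x)}$, so that $U\ge0$. Then $0\le U(x-\na U(x))\le U(x)-\frac12|\na U(x)|^2$, which shows that $\sqrt U$ is $2^{-1/2}$-Lipschitz. Finally, the ball of radius $2\Lambda$ has probability at least $1/2$ and volume at most $(4\Lambda)^d$. It therefore contains a point where $U\le1+d\ln(4\Lambda)$.

\subsection{The algorithm}\label{sec:algo}

The plan is to turn a draw from $\sigma$ into a long sequence of noisy observations, whose density can be estimated by a particle filter. For the target $\rho^*$, the density of this sequence is explicit up to a small error. The ratio of the two is an importance weight.

Define the moderate numbers
\begin{equation}\label{eq:param}
S=\Big\lceil\frac{d^2}{\eta^2}\Big\rceil,\qquad r_0=\Big\lceil\Lambda^2\sqrt{S/\eta}\Big\rceil,\qquad n=Sr_0^2,\qquad r_1=\Big(\frac{n(\Lambda^2+dr_0^2)}{\eta}\Big)^{1/2}.
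\end{equation}
Let $B$ be the centred ball of radius $r_0$. Let $\varphi$ and $\psi$ be the densities of $\mathcal N(0,r_0^2I)$ and $\mathcal N(0,I/S)$, and write $\varphi_o(x)=\varphi(o-x)$. For $o=(o_1,\dots,o_n)\in(\R^d)^n$, set $s_j=j/r_0^2$ and $c_j=(o_1+\dots+o_j)/j$. Expanding the squares,
\begin{equation}\label{eq:factor}
\prod_{j=1}^n\varphi(o_j-x)=\zeta(o)\,\psi(c_n-x),\qquad \zeta(o)=\frac1{\psi(0)}\prod_{j=1}^n\varphi(o_j-c_n).
\end{equation}

Let $V_{s,c}=U+\frac s2|\cdot-c|^2$. The Markov kernel $P_{s,c}$ adds to its starting point a Gaussian vector of covariance $h_0I$. It then runs the diffusion $\dd Y_t=-\na V_{s,c}(Y_t)\dd t+\sqrt2\,\dd B_t$ for an independent time, uniform in $[0,T]$. The kernel $\hat P_{s,c}$ does the same with the Euler scheme of step $h$, the last step being shortened. The parameters $h_0,T,h$ and the integers $N,N'$ are fixed below.

\medskip\noindent\textbf{One run.} Start from $\pi_0=\sigma$ and $\hat p_0=1$. For $j=1,\dots,n$:
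\begin{enumerate}
\item draw $x_j^1,\dots,x_j^N$ independently from $\pi_{j-1}$;
\item draw $o_j$ from the density $q_j=\frac1N\sum_{i=1}^N\varphi(\cdot-x_j^i)$;
\item set $\hat p_j=\hat p_{j-1}q_j(o_j)$ and
\[
\pi_j=\frac1{Nq_j(o_j)}\sum_{i=1}^N\varphi(o_j-x_j^i)\,\delta_{x_j^i}\hat P_{s_j,c_j}.
\]
\end{enumerate}
The run returns the point $c_n$ and the weight $\omega=\zeta(o)e^{-U(c_n)}/\hat p_n$.

\medskip\noindent\textbf{Output.} Make $N'$ independent runs. Then $\hat{\mathcal Z}$ is the average of the weights, and $X$ is one of the $N'$ points, chosen with probability proportional to its weight.

\subsection{The Langevin kernels have approximately low rank}

\begin{lem}\label{lem:rank}
Let $\eta_1=\eta/n$. There are moderate $1/h_0$, $T$, $r$ and $1/h$ such that the following holds for all $s\in(0,S]$ and $|c|\le r_1$, with $\rho=\rho_{s,c}$ and $\hat P=\hat P_{s,c}$.
\begin{enumerate}
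\item[(a)] $\|\rho-(\one_B\rho)\hat P\|\le\rho(B^c)+2\eta_1$.
\item[(b)] Let $x^1,\dots,x^N$ be independent with any common law $\pi$, and let $w\ge0$ be a bounded function which vanishes outside $B$. Then
\[
\E\Big\|\frac1N\sum_{i=1}^Nw(x^i)\delta_{x^i}\hat P-(w\pi)\hat P\Big\|\le2\eta_1\,\pi(w)+2kr^m\sqrt{\frac{\pi(w^2)}N}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=V_{s,c}$ and $P=P_{s,c}$. We have $V\ge0$, $\int e^{-V}\le1$ and $\|\na^2V\|_\op\le1+S$. By \eqref{eq:Ubounds}, $V(x)\le\Lambda^C(1+|x|^2)$. With $h_0=\eta_1^2/(d^2(1+S))$, Lemma~\ref{lem:app}(c) and the invariance of $\rho$ for the diffusion give $\|\rho-\rho P\|\le\eta_1$.

\medskip\noindent\textbf{Step 1: a common space for all starting points.} Let $x\in B$, and let $\nu_t$ be the law at time $t$ of the diffusion started from $\nu_0=\mathcal N(x,h_0I)$. The relative entropy of $\nu_0$ with respect to $\rho$ is at most $\frac d2\ln(1/h_0)+\nu_0(V)\le H$, with $H$ moderate. Set $f_t=\sqrt{\nu_t/\rho}$. The entropy dissipation formula \cite{AGS} gives
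\[
4\int_0^T\!\!\int|\na f_t|^2\rho\,\dd t\le H .
\]
Choose $T=\max(1,9\Theta H/\eta_1^2)$. By Lemma~\ref{lem:app}(a), there is a moderate $r\ge1$ such that the centred ball $B_r$ satisfies $\nu_t(B_r^c)\le\eta_1/3$ for all $t\le T$.

Let $\mathcal V$ be given by Assumption~\ref{as:few} for $(s,c,r)$. Let $\mathcal W$ be the space spanned by the signed measures $gg'\one_{B_r}\rho$ with $g,g'\in\mathcal V$. It does not depend on $x$, and its dimension is at most $k^2r^{2m}$. Let $g_t$ be the orthogonal projection of $f_t$ on $\mathcal V$ in $L^2(\one_{B_r}\rho)$. Both functions have norm at most $1$ in this space, so the Cauchy--Schwarz inequality gives
\[
\|\nu_t-g_t^2\one_{B_r}\rho\|\le\nu_t(B_r^c)+2\Big(\Theta\int|\na f_t|^2\rho\Big)^{1/2}.
\]
The distance to $\mathcal W$ is a convex function and $\delta_xP=\frac1T\int_0^T\nu_t\,\dd t$. Hence
\[
\mathrm{dist}(\delta_xP,\mathcal W)\le\frac{\eta_1}3+\sqrt{\frac{\Theta H}T}\le\frac{2\eta_1}3 .
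\]
By Lemma~\ref{lem:app}(b), we can choose $1/h$ moderate so that $\|\delta_xP-\delta_x\hat P\|\le\eta_1/4$ for all $x\in B$. Part (a) follows, since
\[
\|\rho-(\one_B\rho)\hat P\|\le\|\rho-\rho P\|+\rho(B^c)+\sup_{x\in B}\|\delta_xP-\delta_x\hat P\| .
\]

\medskip\noindent\textbf{Step 2: sampling in this space.} By Step 1, for $x\in B$ we can write $\delta_x\hat P=a_x+b_x$ with $a_x\in\mathcal W$ and $\|b_x\|\le\eta_1$, so that $\|a_x\|\le2$. Since $x\mapsto\delta_x\hat P$ is norm continuous, $a_x$ can be chosen measurably in a countable dense subset of $\mathcal W$. The terms $b_x$ contribute at most $2\eta_1\pi(w)$ to the expectation in (b).

By John's theorem \cite{Ball}, there is a Euclidean norm $|\cdot|_{\mathcal W}$ such that $|a|_{\mathcal W}\le\|a\|\le kr^m|a|_{\mathcal W}$ on $\mathcal W$. In this norm, the variance of $\frac1N\sum_iw(x^i)a_{x^i}$ is at most $4\pi(w^2)/N$. This proves (b).
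\end{proof}

We fix these parameters, and take
\[
N=\big\lceil(Kkr^m/\eta_1)^2\big\rceil,\qquad N'=\big\lceil2K/\eta^2\big\rceil .
\]
The total cost is at most $\Lambda^CN'nN(1+T/h)\le K^3k^2\Lambda^{C(m+1)}$, as claimed in Theorem~\ref{thm:weights}.

\subsection{Proof of Theorem~\ref{thm:weights}}

For a \emph{fixed} sequence $o$, let $\PP_o$ be the law of the particles $(x_j^i)$ generated by steps 1 and 3 of a run, step 2 being skipped. Write $\E_o$ for the corresponding expectation. Multiplying the successive conditional laws, we see that the joint law of the observations and the particles in a run is
\begin{equation}\label{eq:joint}
\mathbf P=\hat p_n\,\PP_o(\dd x)\,\dd o .
\end{equation}
In the same way, $\int\E_o[\hat p_j]\,\dd o_1\cdots\dd o_j=1$ for all $j$. Introduce the unnormalized filters
\[
\tilde\pi_j=\hat p_j\pi_j,\qquad \tilde\rho_j=\varphi_{o_1}\cdots\varphi_{o_j}\rho^* .
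\]
Let $p_j$ be the mass of $\tilde\rho_j$, so that $\tilde\rho_j=p_j\rho_{s_j,c_j}$ for $j\ge1$. As a function of $(o_1,\dots,o_j)$, $p_j$ is the density of $(Y+r_0G_i)_{i\le j}$, where $Y\sim\rho^*$ and the $G_i$ are independent standard Gaussian vectors.

The two filters need not be close. We only show that $K\tilde\pi_j$ keeps dominating $\tilde\rho_j$, by estimating
\[
D_j=\int\E_o\big\|(\tilde\rho_j-K\tilde\pi_j)_+\big\|\,\dd o_1\cdots\dd o_j .
\]
Assumption~\ref{as:seeds} says that $D_0\le\eta$.

\medskip\noindent\textbf{Step 1: propagation of the domination.} Fix $j\ge1$, together with the observations and particles of the first $j-1$ steps. Let
\[
\alpha=\one_B\min\big(\tilde\rho_{j-1},K\tilde\pi_{j-1}\big).
\]
Then $\alpha=K\hat p_{j-1}u\,\pi_{j-1}$ for a function $u$ with $0\le u\le\one_B$. With $\hat P=\hat P_{s_j,c_j}$, the definition of $\pi_j$ gives
\[
K\tilde\pi_j\ \ge\ \alpha^N:=\frac{K\hat p_{j-1}}N\sum_{i=1}^N\varphi_{o_j}(x_j^i)\,u(x_j^i)\,\delta_{x_j^i}\hat P .
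\]
Since $\hat P$ does not increase the norm and $\tilde\rho_j=\varphi_{o_j}\tilde\rho_{j-1}$,
\begin{equation}\label{eq:three}
\big\|(\tilde\rho_j-K\tilde\pi_j)_+\big\|\le\big\|\tilde\rho_j-(\one_B\tilde\rho_j)\hat P\big\|+\big\|\varphi_{o_j}(\one_B\tilde\rho_{j-1}-\alpha)\big\|+\big\|(\varphi_{o_j}\alpha)\hat P-\alpha^N\big\| .
\end{equation}
We use this bound when $|c_j|\le r_1$, and treat its three terms in turn.

By Lemma~\ref{lem:rank}(a), the first term is at most $\tilde\rho_j(B^c)+2\eta_1p_j$. The integral of the second term with respect to $o_j$ is at most $\|(\tilde\rho_{j-1}-K\tilde\pi_{j-1})_+\|$. For the third one, we apply Lemma~\ref{lem:rank}(b) with $w=K\hat p_{j-1}u\varphi_{o_j}$, for which $\pi_{j-1}(w)=\|\varphi_{o_j}\alpha\|\le p_j$. Its expectation with respect to the new particles is thus at most
\[
2\eta_1p_j+2\eta_1\,\hat p_{j-1}\Big(\int_B\varphi(o_j-x)^2\,\pi_{j-1}(\dd x)\Big)^{1/2}.
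\]
For $x\in B$, we have $\int\varphi(o_j-x)^2/\varphi(o_j)\,\dd o_j=e^{|x|^2/r_0^2}\le e$. By the Cauchy--Schwarz inequality, the integral of the last square root with respect to $o_j$ is therefore at most $\sqrt e\le2$.

When $|c_j|>r_1$, we simply bound the left-hand side of \eqref{eq:three} by $p_j$. Integrating with respect to all the variables, we obtain
\[
D_j\le D_{j-1}+\rho^*(B^c)+\int_{\{|c_j|>r_1\}}p_j\,\dd o_1\cdots\dd o_j+8\eta_1 .
\]
By Markov's inequality and \eqref{eq:param}, $\rho^*(B^c)\le\Lambda^4/r_0^4\le\eta_1$. Likewise, the integral is at most $(\Lambda^2+dr_0^2)/r_1^2=\eta_1$. Summing over $j$ gives $D_n\le11\eta$. In particular,
\begin{equation}\label{eq:dom}
\int\E_o\big[(p_n-K\hat p_n)_+\big]\,\dd o\le11\eta .
\end{equation}

\medskip\noindent\textbf{Step 2: the weight of one run.} By \eqref{eq:factor}, the image of the measure $\zeta(o)\dd o$ by $o\mapsto c_n$ is the Lebesgue measure, and $p_n=\zeta(o)(\rho^*\star\psi)(c_n)$. Hence $p^*(o)=\zeta(o)\rho^*(c_n)$ is a probability density under which $c_n\sim\rho^*$. Moreover, by Lemma~\ref{lem:app}(c),
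\[
\int|p^*-p_n|\,\dd o=\|\rho^*-\rho^*\star\psi\|\le\frac d{\sqrt S}\le\eta .
\]
Since $\omega=p^*/\hat p_n$, formula \eqref{eq:joint} shows that $\mathbf P^*:=\omega\mathbf P=p^*(o)\PP_o(\dd x)\dd o$ is a probability measure, under which $c_n\sim\rho^*$. On the event $\{\omega>2K\}$ we have $p^*\le2(p^*-K\hat p_n)$. With \eqref{eq:dom}, this yields
\begin{equation}\label{eq:tail}
\mathbf P^*(\omega>2K)\le24\eta .
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.} The rest is a standard importance sampling argument, see \cite{CD}. Let $(c^i,\omega_i)_{i\le N'}$ be the results of the runs. They are independent and $\E\omega_i=1$. By symmetry and Jensen's inequality, for any Borel set $A$,
\[
\PP(X\in A)=N'\,\E\Big[\frac{\omega_1\one_A(c^1)}{\sum_i\omega_i}\Big]\ge N'\,\E\Big[\frac{\omega_1\one_A(c^1)}{\omega_1+N'-1}\Big]\ge\frac{N'}{N'+2K}\,\mathbf P^*(c_n\in A,\ \omega\le2K).
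\]
Together with \eqref{eq:tail}, this gives $\TV(\mathrm{Law}(X),\rho^*)\le24\eta+2K/N'\le\varepsilon$.

Next, $\omega\one_{\omega\le2K}$ has variance at most $2K$, and $\omega\one_{\omega>2K}$ has mean at most $24\eta$. Therefore $\E|\hat{\mathcal Z}-1|\le\sqrt{2K/N'}+48\eta\le\varepsilon^2$, and Markov's inequality concludes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:examples}}

(i) We use reduced units, so that $\kappa\le1$. For $v=v_1+v_2\in E_*\oplus E_*^\perp$,
\[
v\cdot\na^2Uv\ge\kappa|v_2|^2-2|v_1||v_2|-|v_1|^2\ge\frac\kappa2|v|^2-\frac4\kappa|v_1|^2 .
\]
Thus $V_{s,c}+\frac2\kappa|\Pi_*\cdot-z|^2$ is $\kappa/2$-strongly convex for all $z\in E_*$. Partition $E_*$ into cubes of side $\sqrt{\kappa/m}$, and consider their preimages by $\Pi_*$, which are convex cylinders. If $z$ is the centre of a cube, the added term lies in $[0,1/2]$ on the corresponding cylinder. By the Brascamp--Lieb inequality and the Holley--Stroock perturbation argument \cite{BGL}, $\rho_{s,c}$ conditioned on a cylinder has Poincar\'e constant at most $2e^{1/2}/\kappa\le4/\kappa$. At most $(4r\sqrt{m/\kappa})^m$ cylinders meet the ball of radius $r$, and we take for $\mathcal V$ the span of their indicator functions.

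(ii) The Gaussian restraint preserves the hypothesis. Write the restrained mixture as $\nu=\sum_ip_i\nu_i$, and set $w_i=p_i\nu_i/\nu$ and $\mathcal V=\mathrm{span}(w_i)$. For $g=\sum_i\nu_i(f)w_i$, Jensen's inequality gives
\[
\int(f-g)^2\nu\le\sum_ip_i\mathrm{Var}_{\nu_i}(f)\le\frac1{\beta\kappa}\int|\na f|^2\nu .
\]
Replacing $\nu$ by $\rho_{s,c}$ on both sides costs a factor $b$.

(iii) Let $\mathcal G$ be the set of centres of a partition of $[-1,1]^m$ into $k$ equal cubes. Every point of $[-1,1]^m$ is within distance $1/(\beta M)$ of $\mathcal G$. Consider
\[
\tilde\nu(x)=\sum_{z\in\mathcal G}\exp\big(-\beta\,[\,V(x)+F(z)+2M|\xi(x)-z|\,]\big).
\]
Since $|\xi-z|=\sup_{|e|=1}e\cdot(\xi-z)$, each term is $\beta\kappa/2$-strongly log-concave. Since $F$ is $M$-Lipschitz, $e^{-3}\le\tilde\nu e^{\beta U}\le k$. It remains to apply (ii).\qed

\section{Proofs of the results on the discovery of the states}\label{sec:explore}

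In Sections~\ref{sec:cone}--\ref{sec:seeds}, we assume that $U\in\mathcal U_m(\kappa,\ell)$ with $\ell<\kappa$. We use reduced units, and $\Lambda$ now denotes the quantity in parentheses in Theorem~\ref{thm:blind}. The bounds \eqref{eq:Ubounds} still hold. By Corollary~\ref{cor:hidden}, Theorem~\ref{thm:blind} is a consequence of the following statement.

\begin{prop}\label{prop:seeds}
There is an algorithm with moderate cost whose output has a law $\sigma$ which satisfies Assumption~\ref{as:seeds} with $K\le\Lambda^{Cm}$.
\end{prop}

The idea is that a long equilibrium trajectory is almost determined by its noise and by $m$ coordinates of its final point. We draw the noise, guess these $m$ coordinates, and solve for the trajectory.

\subsection{Learning an invariant cone}\label{sec:cone}

Set
\[
\gamma=\frac{\kappa+\ell}2,\qquad\delta=\frac{\kappa-\ell}2\in\Big(0,\frac12\Big],\qquad G(x)=U(x)-\frac\gamma2|x|^2,\qquad J=I-2\Pi_* .
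\]
The matrix $\na^2G(x)$ has norm at most $2$. It is bounded below by $\delta$ on $E_*^\perp$, and above by $-\delta$ on $E_*$. For $v=v_1+v_2\in E_*\oplus E_*^\perp$, the mixed terms cancel by symmetry in
\begin{equation}\label{eq:cone}
Jv\cdot\na^2G(x)v=v_2\cdot\na^2G(x)v_2-v_1\cdot\na^2G(x)v_1\ge\delta|v|^2 .
\end{equation}
This is why no assumption on the coupling is needed.

Let $H_0=\na^2G(0)$. It is invertible, with exactly $m$ negative eigenvalues. Let $E_0$ be the sum of the corresponding eigenspaces, $\Pi_0$ the orthogonal projection on $E_0$, and $\Pi_0^\perp=I-\Pi_0$. Unlike $J$, these objects are known to the algorithm.

A \emph{secant} is a positive multiple of a pair $(v,g)$ of the form $(x-x',\na G(x)-\na G(x'))$ or $(v,H_0v)$. By \eqref{eq:cone}, all secants satisfy $|g|\le2|v|$ and $Jv\cdot g\ge\delta|v|^2$. Let $Q$ be a symmetric matrix with $\|Q\|_\op\le1$. A secant is a \emph{mistake} for $Q$ if
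\[
Qv\cdot g<\frac\delta2|v|^2 .
\]
The algorithm starts from $Q=I$. When it finds a mistake, it adds $\frac\delta8A$ to $Q$, where $A=(vg^T+gv^T)/(2|v|^2)$, and then truncates the eigenvalues to $[-1,1]$.

\begin{lem}\label{lem:perceptron}
There are at most $64m/\delta^2$ such updates.
\end{lem}

\begin{proof}
We have $\|A\|_F\le2$ and $\mathrm{tr}((J-Q)A)\ge\delta/2$. Hence
\[
\Big\|J-Q-\frac\delta8A\Big\|_F^2\le\|J-Q\|_F^2-\frac{\delta^2}8+\frac{\delta^2}{16}.
\]
The truncation is the Frobenius projection on a convex set which contains $J$, so it does not increase the distance to $J$. Initially, $\|J-I\|_F^2=4m$.
\end{proof}

We call $Q$ \emph{admissible} if no pair $(v,H_0v)$ is a mistake. Diagonalizing $QH_0+H_0Q$ either confirms this or provides a mistake. The algorithm can therefore make $Q$ admissible at the start and after each update. Notice that $J$ is admissible and has no mistake at all.

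\begin{lem}\label{lem:boundary}
If $Q$ is admissible, then for all $v\in\R^d$,
\[
Qv\cdot v\ge\frac\delta8|v|^2-\frac{10}\delta|\Pi_0v|^2,\qquad -Qv\cdot v\ge\frac\delta8|v|^2-\frac{10}\delta|\Pi_0^\perp v|^2 .
\]
\end{lem}

\begin{proof}
Let $v\in E_0^\perp$ be a unit eigenvector of $\Pi_0^\perp Q\Pi_0^\perp$, with eigenvalue $q$. As $H_0v\in E_0^\perp$, we have $\delta/2\le Qv\cdot H_0v=q\,v\cdot H_0v$, with $0<v\cdot H_0v\le2$. Hence $Q\ge\delta/4$ on $E_0^\perp$. In the same way, $Q\le-\delta/4$ on $E_0$. For $v=v_1+v_2\in E_0\oplus E_0^\perp$, we deduce
\[
Qv\cdot v\ge\frac\delta4|v_2|^2-2|v_1||v_2|-|v_1|^2\ge\frac\delta8|v_2|^2-\Big(1+\frac8\delta\Big)|v_1|^2 ,
\]
which implies the first inequality. The second one is obtained by exchanging $E_0$ and $E_0^\perp$.
\end{proof}

\subsection{A boundary value problem for the Langevin dynamics}

Let $0<h\le\delta/16$, $p\ge1$ and $a=1-h\gamma$. Given $w=(w_0,\dots,w_{p-1})\in(\R^d)^p$ and $y\in E_0$, we look for a solution to
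\begin{equation}\label{eq:bvp}
x_{i+1}=x_i-h\na U(x_i)+w_i\quad(0\le i<p),\qquad \Pi_0^\perp x_0=0,\qquad\Pi_0x_p=y .
\end{equation}
Set $u_i=a^{p-i}x_i$ and $h'=h/a\le\delta/8$. Then \eqref{eq:bvp} reads $F(u)=0$, where $F$ maps $(\R^d)^{p+1}$ to $(\R^d)^p\times E_0^\perp\times E_0$ by
\[
F(u)=\Big(\big(u_{i+1}-u_i+h'a^{p-i}\na G(a^{i-p}u_i)-a^{p-i-1}w_i\big)_{0\le i<p},\ \Pi_0^\perp u_0,\ \Pi_0u_p-y\Big).
\]
The two spaces have the same dimension, and $F$ is $3$-Lipschitz. Consider also the linear map between these spaces given by
\[
B_Qv=\Big((Qv_i+v_{i+1}-v_i)_{0\le i<p},\ \frac5\delta\Pi_0^\perp v_0,\ \frac5\delta\Pi_0v_p\Big),
\]
whose norm is at most $6/\delta$. Two sequences $u,u'$ define the secants
\[
(v_i,g_i)=\Big(u_i-u_i',\ a^{p-i}\big[\na G(a^{i-p}u_i)-\na G(a^{i-p}u_i')\big]\Big),\qquad0\le i<p .
\]

\begin{lem}\label{lem:monotone}
Let $\lambda=h\delta/4$. If $Q$ is admissible and none of these secants is a mistake, then
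\begin{equation}\label{eq:monotone}
B_Q(u-u')\cdot\big(F(u)-F(u')\big)\ge\lambda|u-u'|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $v=u-u'$, $\Delta_i=v_{i+1}-v_i$ and $q_i=Qv_i\cdot v_i$. Then
\[
Qv_i\cdot\Delta_i=\tfrac12(q_{i+1}-q_i)-\tfrac12Q\Delta_i\cdot\Delta_i\ge\tfrac12(q_{i+1}-q_i)-\tfrac12|\Delta_i|^2 .
\]
Moreover $\frac12|\Delta_i|^2+h'\Delta_i\cdot g_i\ge-\frac12h'^2|g_i|^2\ge-\frac{h'\delta}4|v_i|^2$. As $Qv_i\cdot g_i\ge\frac\delta2|v_i|^2$, we get
\[
(Qv_i+\Delta_i)\cdot(\Delta_i+h'g_i)\ge\tfrac12(q_{i+1}-q_i)+\lambda|v_i|^2 .
\]
Summing over $i$, the left-hand side of \eqref{eq:monotone} is at least
\[
\lambda\sum_{i<p}|v_i|^2+\Big(\frac{q_p}2+\frac5\delta|\Pi_0v_p|^2\Big)+\Big(-\frac{q_0}2+\frac5\delta|\Pi_0^\perp v_0|^2\Big).
\]
By Lemma~\ref{lem:boundary}, the first bracket is at least $\frac\delta{16}|v_p|^2\ge\lambda|v_p|^2$, and the second one is non-negative.
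\end{proof}

Taking $Q=J$, we obtain the unconditional stability estimate
\begin{equation}\label{eq:stability}
|u-u'|\le\frac6{\delta\lambda}|F(u)-F(u')|\qquad\text{for all }u,u' .
\end{equation}
Taking for $Q$ the learnt matrix, we obtain a solver.

\begin{lem}\label{lem:solver}
For any $\vartheta\in(0,1)$, one can compute $u$ such that $|F(u)|\le\vartheta|F(0)|$, at a cost which is polynomial in $d$, $p$, $1/h$ and $\ln(1/\vartheta)$.
\end{lem}

\begin{proof}
Let $Q$ be admissible. The proof of Lemma~\ref{lem:monotone} also applies when $\na G$ is replaced by the linear map $H_0$, in which case there is no mistake. This gives $\lambda|v|^2\le3|B_Qv||v|$. The singular values of the square matrix $B_Q$ thus lie in $[\lambda/3,6/\delta]$.

Let $\Phi=B_Q^TF$, which is $18/\delta$-Lipschitz, and $t=\lambda\delta^2/324$. Starting from $u=0$, iterate $u\mapsto u'=u-t\Phi(u)$, and examine the $p$ secants defined by $u$ and $u'$. If one of them is a mistake, update $Q$, make it admissible, and restart from $0$. Otherwise, \eqref{eq:monotone} gives $\Phi(u)\cdot(\Phi(u')-\Phi(u))\le-\lambda t|\Phi(u)|^2$, whence
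\[
|\Phi(u')|^2\le\Big(1-2\lambda t+\frac{324t^2}{\delta^2}\Big)|\Phi(u)|^2=(1-\lambda t)|\Phi(u)|^2 .
\]
After $i$ iterations without a mistake, $|F(u)|\le\frac{18}{\lambda\delta}(1-\lambda t)^{i/2}|F(0)|$. By Lemma~\ref{lem:perceptron}, there are at most $64m/\delta^2$ restarts. Since $m\le d$ and $1/\delta\le1/h$, the cost is as claimed.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:seeds}}\label{sec:seeds}

\noindent\textbf{Step 1: parameters.} Let $b=\Lambda\sqrt{10/\eta}$, so that $\rho^*(|x|>b)\le\eta/10$. Let $\tau=ph\ge1$, and let $w_0,\dots,w_p$ be independent with law $\mathcal N(0,2hI)$. For the analysis only, introduce the Euler chain
\[
\bar X_{i+1}=\bar X_i-h\na U(\bar X_i)+w_i,\qquad\bar X_0\sim\rho^*\ \text{independent of the }w_i .
\]
By Lemma~\ref{lem:app}(b) and \eqref{eq:Ubounds}, given $\tau$, we can choose $h\le\delta/16$ with $1/h\le(\Lambda\tau)^C$ such that the laws of $\bar X_p$ and $\bar X_{p+1}$ are within $\eta/10$ of $\rho^*$ in total variation. Set
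\[
e_0=\frac{\eta\sqrt h\,\delta\lambda}{180}\le1 .
\]
Then $1/e_0\le(\Lambda\tau)^C$, whereas $a^p\le e^{-\gamma\tau}\le e^{-\tau/(2\Lambda)}$. We can therefore fix a moderate $\tau$ such that $a^pb\le e_0$. The numbers $p$, $1/h$ and $1/e_0$ are then moderate.

When $|y|\le b+1$ and $\sum_{i<p}|w_i|^2\le20d\tau/\eta$, the quantity $|F(0)|$ has a moderate bound. We choose $1/\vartheta$ moderate so that $\vartheta|F(0)|\le e_0$ in this case.

\medskip\noindent\textbf{Step 2: the algorithm.} Draw $w_0,\dots,w_p$ and, independently, $y$ uniformly in the centred ball of radius $b+1$ of $E_0$. Compute $u$ by Lemma~\ref{lem:solver}, starting afresh from $Q=I$, and return
\[
Y=u_p-h\na U(u_p)+w_p .
\]
The cost is moderate. Let $\sigma$ be the law of $Y$.

\medskip\noindent\textbf{Step 3: domination.} The event
\[
\mathcal A=\Big\{|\bar X_0|\le b,\quad|\bar X_p|\le b,\quad\sum_{i<p}|w_i|^2\le20d\tau/\eta\Big\}
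\]
has probability at least $1-4\eta/10$. On $\mathcal A$, conditionally on $(\bar X_0,w_0,\dots,w_{p-1})$, the event $\mathcal B=\{|y-\Pi_0\bar X_p|\le e_0\}$ has probability $1/K$, where
\[
K=\Big(\frac{b+1}{e_0}\Big)^m\le\Lambda^{Cm}.
\]
The sequence $\bar u_i=a^{p-i}\bar X_i$ satisfies $F(\bar u)=(0,\,a^p\Pi_0^\perp\bar X_0,\,\Pi_0\bar X_p-y)$. On $\mathcal A\cap\mathcal B$, we thus have $|F(u)-F(\bar u)|\le3e_0$, and \eqref{eq:stability} gives
\[
|u_p-\bar X_p|\le\frac{18e_0}{\delta\lambda}=\frac{\eta\sqrt h}{10}.
\]
Conditionally on everything but $w_p$, the points $Y$ and $\bar X_{p+1}$ are Gaussian with covariance $2hI$, and their means differ by at most $2|u_p-\bar X_p|$. On $\mathcal A\cap\mathcal B$, these two conditional laws are therefore within $\eta/10$ in total variation. For any Borel set $A$, it follows that
\[
\sigma(A)\ge\PP\big(\{\bar X_{p+1}\in A\}\cap\mathcal A\cap\mathcal B\big)-\frac\eta{10}\PP(\mathcal A\cap\mathcal B)\ge\frac1K\Big(\PP(\bar X_{p+1}\in A)-\PP(\mathcal A^c)-\frac\eta{10}\Big).
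\]
The right-hand side is at least $(\rho^*(A)-\eta)/K$. This proves Proposition~\ref{prop:seeds}, and hence Theorem~\ref{thm:blind}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We return to the original units. In this proof, $C_0$ denotes constants which depend only on $\kappa$ and $\ell$.

\medskip\noindent\textbf{Step 1: a family of potentials.} Let $\kappa_0=(\kappa+\ell)/2$, and let $t_*>2$ be such that $\kappa_0(t_*-2)^2\ge\kappa_0t_*^2/2+1$. Choose a smooth function $\phi$ which vanishes on $(-\infty,1]$, with $0\le\phi''\le2\kappa_0$, $\phi''=2\kappa_0$ on $[2,t_*]$ and $\phi''=0$ on $[t_*+1,\infty)$. Then $0\le\phi'\le C_0$ and $0\le\phi(t)\le C_0|t|$. Moreover, $\kappa_0t^2/2-\phi(t)\le-1/2$ on some bounded interval $I$ around $t_*$. Let $\chi:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Let $d'=\min(d,\lfloor\beta\rfloor)$ and write $x=(x',x'')\in\R^{d'}\times\R^{d-d'}$. For a unit vector $\theta\in\R^{d'}$ and $b\ge1$, define
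\[
U_0(x)=\frac{\kappa_0}2|x|^2,\qquad U_\theta(x)=U_0(x)-\phi(\theta\cdot x')\,\chi(|x'|/b).
\]
Identifying $\theta$ with $(\theta,0)$, we have
\[
\big\|\na^2U_\theta-\big(\kappa_0I-\phi''(\theta\cdot x')\chi(|x'|/b)\,\theta\theta^T\big)\big\|_\op\le\frac{C_0}b .
\]
The matrix in parentheses equals $\kappa_0$ on $\theta^\perp$, and its eigenvalue along $\theta$ lies in $[-\kappa_0,\kappa_0]$. For $b$ large, depending only on $\kappa$ and $\ell$, we get $\|\na^2U_\theta\|_\op\le\ell\le L$ and $U_\theta\in\mathcal U_1(\kappa,\ell)$, with $E_*=\R\theta$. We also require that $b^2\ge8/\kappa_0$ and $I\subset[-b/2,b/2]$.

\medskip\noindent\textbf{Step 2: the mass is hidden.} The potentials $U_\theta$ and $U_0$ coincide outside the closed set
\[
\mathcal C_\theta=\{\theta\cdot x'\ge1,\ |x'|\le2b\}.
\]
Let $\mathcal Z_\theta\ge\mathcal Z_0$ be their partition functions, and $\rho^*_\theta$ the Gibbs measure of $U_\theta$. Under the Gaussian law associated with $U_0$, the component of $x'$ orthogonal to $\theta$ has second moment at most $d'/(\beta\kappa_0)\le1/\kappa_0$. Its norm is thus at most $b/2$ with probability at least $1/2$. Restricting the integral to this event and to $\theta\cdot x'\in I$, where $\chi(|x'|/b)=1$, we find
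\[
\rho^*_\theta(\mathcal C_\theta^c)\le\frac{\mathcal Z_0}{\mathcal Z_\theta}\le\frac2{|I|}\sqrt{\frac{2\pi}{\beta\kappa_0}}\,e^{-\beta/2}\le\frac14
\]
for $\beta$ large enough. Outside $\mathcal C_\theta$, the density $\rho^*_\theta$ is below the Gaussian one, and $x''$ is exactly Gaussian. Hence $\int|x|^4\rho^*_\theta\le C_0(1+d/\beta)^2$, and \eqref{eq:standing} holds if $c$ is small enough.

\medskip\noindent\textbf{Step 3: conclusion.} Let $\theta$ be uniform on the sphere. A fixed point $x$ can belong to $\mathcal C_\theta$ only if $x'\ne0$ and $\theta\cdot x'\ge|x'|/(2b)$. By the spherical cap estimate \cite[Lemma 2.2]{Ball}, this has probability at most $e^{-d'/(8b^2)}$.

Run an algorithm with at most $q$ queries on $U_0$. Its queries and its output are independent of $\theta$. They all avoid $\mathcal C_\theta$, except with probability at most $(q+1)e^{-d'/(8b^2)}$. This is at most $1/4$ if $q\le e^{c\min(d,\beta)}$, for $c$ small enough and $d,\beta\ge1/c$. When they do avoid $\mathcal C_\theta$, the run on $U_\theta$ with the same random choices is identical. There is thus a vector $\theta$ for which the output on $U_\theta$ satisfies $\PP(X\in\mathcal C_\theta)\le1/4$, whereas $\rho^*_\theta(\mathcal C_\theta)\ge3/4$.\qed

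\appendix

\section{Standard estimates on the Langevin diffusion}\label{app}

\begin{lem}\label{lem:app}
Let $V\in C^2(\R^d)$ be non-negative, with $\|\na^2V\|_\op\le L'$ and $L'\ge1$. Let $Y$ solve $\dd Y_t=-\na V(Y_t)\dd t+\sqrt2\,\dd B_t$ with $Y_0=y$. Let $\hat Y$ be its Euler scheme with step $h\le1$, in which the drift is frozen on each interval $[ih,(i+1)h)$. Let $T\ge1$ and $\Gamma=L'^2dT(1+V(y))$.
\begin{enumerate}
\item[(a)] For $t\le T$, $\E|Y_t|\le|y|+3T\sqrt\Gamma$.
\item[(b)] For $t\le T$, $\|\mathrm{Law}(Y_t)-\mathrm{Law}(\hat Y_t)\|\le2L'\sqrt{hT\Gamma}$.
\item[(c)] If $\nu\propto e^{-V}$ has a finite second moment, then $\|\nu-\nu\star\mathcal N(0,tI)\|\le d\sqrt{L't}$ for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By It\^o's formula and $\Delta V\le L'd$, we have $\E V(Y_t)\le V(y)+L'dt$. Since $V\ge0$, we also have $|\na V|^2\le2L'V$. Hence $\E|\na V(Y_t)|^2\le2\Gamma$ for $t\le T$, which gives (a).

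It also gives $\E|Y_t-Y_{h\lfloor t/h\rfloor}|^2\le4h^2\Gamma+4dh\le8h\Gamma$. By Girsanov's theorem, as in \cite{Dalalyan}, the relative entropy of the law of $Y$ with respect to that of $\hat Y$ on $[0,T]$ is at most
\[
\frac14\int_0^T\E\big|\na V(Y_t)-\na V(Y_{h\lfloor t/h\rfloor})\big|^2\dd t\le2L'^2hT\Gamma .
\]
Pinsker's inequality yields (b).

Finally, an integration by parts gives $\int|\na V|^2\nu=\int\Delta V\,\nu\le L'd$. Thus $\|\nu-\nu(\cdot-v)\|\le|v|\int|\na V|\nu\le|v|\sqrt{L'd}$. Averaging over $v\sim\mathcal N(0,tI)$ proves (c).
\end{proof}

\end{document}
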